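\documentclass[11pt,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{observation}{Observation}

\begin{document}

\title{Hardness of Approximating the Fixation Probability of a Disadvantageous Mutant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the generalized Moran process on undirected graphs. D\'{\i}az et al.\ [Algorithmica, 69:78--91, 2014] gave a fully polynomial randomized approximation scheme (FPRAS) for the fixation probability of a mutant with fitness $r\geq 1$, and they asked whether one exists for $r<1$. We prove that none exists, unless $\mathrm{NP}=\mathrm{RP}$. In fact, for every fixed $r\in(0,1)$ there is a constant $c>0$ such that it is NP-hard to approximate the fixation probability of a graph with $n$ vertices within a factor of $2^{cn}$. This holds already for graphs of bounded degree, where the factor is optimal up to the value of $c$. Moreover, our graphs have only \emph{two} distinct vertex degrees, whereas for a single degree the fixation probability has a closed formula.

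\medskip
\noindent\textbf{Keywords:} Moran process, undirected graphs, disadvantageous mutant, fixation probability, hardness of approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Moran process~\cite{Moran} is a basic model for the spread of a mutation through a finite population. Lieberman, Hauert, and Nowak~\cite{LHN} extended it to populations that live on the vertices of a connected graph $G$. Every individual is either a \emph{mutant}, with fitness $r>0$, or a non-mutant, with fitness $1$. In each step a random individual, drawn in proportion to fitness, passes its type to a uniformly random neighbor. Sooner or later only one type is left. The \emph{fixation probability} $f_r(G)$ is the probability that this is the mutant type, when the process starts with one mutant on a uniformly random vertex.

If $G$ is regular and has $n$ vertices, then $f_r(G)=(1-r^{-1})/(1-r^{-n})$ for $r\neq1$ by the \emph{Isothermal Theorem}~\cite{LHN}. To handle irregular graphs, Mertzios and Spirakis~\cite{MS} assigned to each vertex $x$ the \emph{temperature} $1/\deg x$ and viewed every edge as a contest that is biased towards its hotter endpoint. Their \emph{Thermal Theorem} bounds the fixation probability for $r>1$ in terms of a ratio of temperatures. By joining hot vertices to a cold clique, and by breaking the resulting Markov chain into one-dimensional chains, they also obtained graphs with many very good, or many very bad, starting vertices. The extremal values of $f_r(G)$ were studied further in~\cite{GGGLR,Gia,GLLMPP,GLR}.

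On the algorithmic side, the obvious way to compute $f_r(G)$ is to solve a linear system with $2^n$ unknowns. D\'{\i}az, Goldberg, Mertzios, Richerby, Serna, and Spirakis~\cite{DGMRSS} showed that on undirected graphs the process ends after polynomially many steps in expectation. By simulating it, they obtained a fully polynomial randomized approximation scheme (FPRAS) for the extinction probability $1-f_r(G)$ when $r>0$, and for the fixation probability when $r\geq1$. They closed their paper with the remaining case: \emph{is there an FPRAS for the fixation probability when $r<1$?}

Since then, faster schemes for $r>1$ have been found by Chatterjee, Ibsen-Jensen, and Nowak~\cite{CIN} and by Goldberg, Lapinskas, and Richerby~\cite{GLR}. The approach has also been extended to the fittest type in a process with several types~\cite{GRS}. All these algorithms count successful simulations. This cannot work for $r<1$, since then $f_r(G)$ is smaller than any inverse polynomial on all sufficiently large graphs~\cite{GLR}. However, this does not exclude other methods, such as importance sampling. Hardness results are available for richer models, e.g.\ when fitness depends on the neighbors of an individual~\cite{ICN}, and for problems in which a fixation probability is to be maximized~\cite{BKPRT}. They do not apply to the question of~\cite{DGMRSS}, which to the best of our knowledge has remained open.

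\medskip
\noindent\textbf{Our contribution.} We answer this question in the negative. For every fixed $r\in(0,1)$ we find integers $\lambda,d$ and a constant $c>0$ such that it is NP-hard to approximate $f_r(G)$ within a factor of $2^{cn}$, even if $G$ is a simple, unweighted, connected, undirected graph in which every vertex has degree $d$ or $\lambda d$ (Theorem~\ref{thm:main}). Together with~\cite{DGMRSS}, this shows that the fixation probability has an FPRAS exactly when $r\geq1$, unless $\mathrm{NP}=\mathrm{RP}$.

The result is sharp in two respects. First, on graphs of bounded degree a factor of $2^{O(n)}$ is easy to achieve. Second, the number of temperatures cannot be reduced to one, because of the Isothermal Theorem. As a consequence we also obtain hardness for $r>1$: the extinction probability from a \emph{given} set of mutants is NP-hard to approximate within an exponential factor, although it can be approximated efficiently with a small additive error~\cite{CIN}.

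Our starting point is the idea of~\cite{MS} that differences in temperature steer the process, and that their effect can be analyzed through small birth-death chains. We use these differences to encode an optimization problem. Our graphs consist of weakly linked near-cliques, called \emph{colonies}, each of which is either hot or cold. A cold colony is comparatively easy for the mutants to conquer, but hard to hold while it has a hot non-mutant neighbor. Thus the \emph{order} in which the colonies are conquered matters, and we arrange that the best orders correspond to the maximum independent sets of a given graph.

Treating weakly linked subpopulations as single units is the rare-migration approximation of population genetics; see Slatkin~\cite{Slatkin} and, for graphs, Marrec, Lamberti, and Bitbol~\cite{MLB}. We use it only as a guide. Our colonies have constant size, so many of them may be contested simultaneously, and the event of interest is exponentially rare. For the lower bound on $f_r(G)$ we sum over exponentially many disjoint timetables of conquest. For the upper bound we construct a supermartingale. Exponential supermartingales were applied to the Moran process in~\cite{Gia,GLR}. Ours is a weighted sum of exponentially many such functions, with weights given by independence numbers.

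Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:fix} we construct our graphs and estimate their fixation probability, and in Section~\ref{sec:approx} we derive the hardness results.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple, and undirected. The process always runs on a connected graph $G=(V,E)$ with $n\geq 2$ vertices. Unless stated otherwise, $r\in(0,1)$ is a fixed real number. Following~\cite{MS}, we call a vertex \emph{infected} if it holds a mutant, and we abbreviate $S\cup\{y\}$ and $S\setminus\{x\}$ to $S+y$ and $S-x$. A \emph{state} is a set $S\subseteq V$ of infected vertices, and $f_r(S)$ is the probability of reaching $V$ from $S$. Writing $f_r(x)=f_r(\{x\})$, we have $f_r(G)=\frac1n\sum_{x\in V}f_r(x)$.

We run the process in continuous time, as in~\cite{DGRS}, using a standard graphical representation (cf.~\cite{Liggett}). Every ordered pair $(x,y)$ of adjacent vertices carries two Poisson processes of \emph{arrows} from $x$ to $y$, and all these processes are independent:
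\begin{itemize}
\item \emph{copying arrows} have rate $r/\deg x$ and give $y$ the current type of $x$;
\item \emph{cleaning arrows} have rate $(1-r)/\deg x$; they make $y$ uninfected if $x$ is uninfected, and otherwise they do nothing.
\end{itemize}
The resulting Markov chain has the generator
\begin{equation}\label{eq:gen}
\mathcal L\Phi(S)=\sum_{xy\in E,\,x\in S,\,y\notin S}\left(\frac{r}{\deg x}\bigl(\Phi(S+y)-\Phi(S)\bigr)+\frac{1}{\deg y}\bigl(\Phi(S-x)-\Phi(S)\bigr)\right).
\end{equation}
Its successive changes of state are distributed as in the discrete process, and so the fixation probabilities are the same. Note that every arrow acts \emph{monotonically}, i.e.\ it preserves inclusion between states. The next observation is the optional stopping theorem, applied at the absorption time.

\begin{observation}\label{obs:stop}
If $\Phi(S)\geq0$ and $\mathcal L\Phi(S)\leq0$ for all $S\subseteq V$, then $f_r(S)\,\Phi(V)\leq\Phi(S)$ for all $S\subseteq V$.
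\end{observation}

A number $\hat f$ approximates $f>0$ \emph{within a factor of} $\phi\geq1$ if $f/\phi\leq\hat f\leq\phi f$. An FPRAS achieves the factor $1+\epsilon$ with probability at least $\frac34$, in time polynomial in the input size and in $1/\epsilon$. We denote by $\alpha(\Gamma)$ the maximum size of an independent set in a graph $\Gamma$; it is $0$ if $\Gamma$ has no vertices. Our reduction starts from the following known result.

\begin{theorem}[Berman and Karpinski~\cite{BK}]\label{thm:BK}
There is a constant $\gamma>0$ for which the following problem is NP-hard. Given a graph $\Gamma$ with $m$ vertices and maximum degree at most $3$, and an integer $\alpha_0\in\{0,\ldots,m\}$, distinguish between $\alpha(\Gamma)\geq\alpha_0$ and $\alpha(\Gamma)\leq\alpha_0-\gamma m$.
\end{theorem}

\section{Fixation bounds}\label{sec:fix}

Throughout this section, $\Gamma$ is a graph of maximum degree at most $3$ on the vertex set $\{1,\ldots,m\}$, where $m\geq2$. We construct from $\Gamma$ a graph $G$ whose two temperatures have ratio $\lambda$ (Section~\ref{sec:class}), and we analyze its building blocks (Section~\ref{sec:colony}). Then we show that $f_r(G)$ is roughly $r^n\lambda^{\alpha(\Gamma)-m}$ (Sections~\ref{sec:lower} and~\ref{sec:upper}).

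\subsection{A class of graphs with two temperatures}\label{sec:class}

We first define an auxiliary graph $H$. Its vertices are called \emph{nodes}, to distinguish them from the vertices of $G$.

\begin{definition}[the skeleton]\label{def:H}
Let $h=\lceil\log_2m\rceil$. Take a tree with root $o$ and leaves $\ell_1,\ldots,\ell_m$, in which every inner node has two children and every leaf has depth $h-1$ or $h$. The \emph{skeleton} $H$ is obtained by adding, for every $i\in\{1,\ldots,m\}$,
\begin{itemize}
\item three nodes $a_i,b_i,b_i'$ and the edges $\ell_ia_i$, $a_ib_i$, $b_ib_i'$;
\item the edges $a_jb_i$ and $a_jb_i'$, for every neighbor $j$ of $i$ in $\Gamma$.
\end{itemize}
The nodes $a_1,\ldots,a_m$ are \emph{cold}, and all other nodes are \emph{hot}.
\end{definition}

The node set $U$ of $H$ has size $5m-1$. The skeleton is connected, its maximum degree is at most $8$, and no two cold nodes are adjacent.

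Let $\lambda\geq2$ and $d\geq 1$ be integers, and put
\[
B=\frac{32}{1-r},\qquad \Lambda=B\lambda^4,\qquad R=\frac{1+\ln(\lambda d+1)}{1-r},\qquad \varepsilon=\frac{2R}{\sqrt d}.
\]
We assume from now on that
\begin{align}
32\lambda R&\leq d,\label{eq:c1}\\
(\lambda+1)\varepsilon+2\Lambda r^d&\leq\tfrac12(1-r),\label{eq:c2}\\
2^{13}\lambda\Lambda&\leq r\sqrt d.\label{eq:c3}
\end{align}
For fixed $r$ and $\lambda$ we have $R=O(\log d)$, so these inequalities hold for all sufficiently large $d$. They do not involve $\Gamma$. For every node $v$, let $\theta_v=\lambda$ if $v$ is cold and $\theta_v=1$ if $v$ is hot, and let $k_v=\theta_vd+1$.

\begin{definition}[the colony graph]\label{def:G}
Start with disjoint cliques on vertex sets $C_v$, $v\in U$, where $|C_v|=k_v$. For every edge $uv$ of $H$, repeat the following operation $\theta_u\theta_v$ times: choose distinct vertices $x,x'\in C_u$ and $y,y'\in C_v$ that no earlier operation has used, delete the edges $xx',yy'$, and insert the edges $xy,x'y'$. The result is the \emph{colony graph} $G=G(\Gamma,\lambda,d)$, and the sets $C_v$ are its \emph{colonies}.
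\end{definition}

Since $\theta_u\theta_v\leq\lambda$ for every edge $uv$ of $H$, at most $16\lambda$ vertices of each colony are needed. By~\eqref{eq:c1} there are enough of them. Every colony induces a clique minus a matching, and $G$ is connected. The operations preserve degrees, so all vertices of $C_v$ have degree $\theta_vd$ in $G$. Moreover
\begin{equation}\label{eq:n}
n=\sum_{v\in U}k_v\leq5\lambda(d+1)m\leq10\lambda dm.
\end{equation}
For adjacent nodes $u,v$ there are exactly $2\theta_u\theta_v$ edges between $C_u$ and $C_v$, which gives the following.

\begin{observation}\label{obs:rate}
If $uv$ is an edge of $H$, then the arrows from $C_u$ to $C_v$ have total rate $2\theta_v/d$. The copying arrows among them have total rate $2r\theta_v/d$.
\end{observation}

In a state $S$ we write $j_v=|S\cap C_v|$. The node $v$, and its colony, is \emph{empty} if $j_v=0$, \emph{full} if $j_v=k_v$, and \emph{mixed} otherwise.

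The intuition behind the construction is as follows. By Observation~\ref{obs:rate}, a cold colony receives arrows $\lambda$ times as often as a hot one. This gains the mutants a factor of $\lambda$ for each of the $m$ cold colonies. However, a hot colony that is conquered after one of its cold neighbors must be conquered $\lambda$ times faster than usual, which loses a factor of $\lambda$. If the infection moves through $H$ one whole colony at a time, then every $b_i$ incurs this loss. The node $b_i'$ can avoid it only if $a_i$ is conquered before all the nodes $a_j$ with $j$ adjacent to $i$ in $\Gamma$. The indices $i$ with this property form an independent set. Thus we expect the overall factor $\lambda^{m-(2m-\alpha(\Gamma))}$.

\subsection{The birth-death chain of a single colony}\label{sec:colony}

Fix a node $v$, and write $k=k_v$ and $\mu_j=\min\{j,k-j\}$. Then
\begin{equation}\label{eq:harm}
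\sum_{j=1}^{k-1}\frac1{\mu_j}\leq2(1+\ln k)\leq2(1-r)R.
\end{equation}
Consider a state with $j_v=j$, where $0<j<k$. The number of edges inside $C_v$ with exactly one infected endpoint is at least $j(k-j)-\mu_j\geq\mu_j(k/2-1)\geq\mu_jk/4$. Let $\sigma_v$ be this number of edges, divided by the common degree $k-1$.

\begin{observation}\label{obs:inner}
The arrows inside $C_v$ increase $j_v$ by one at rate $r\sigma_v$ and decrease it by one at rate $\sigma_v$, where $\sigma_v\geq\mu_j/4$.
\end{observation}

The first lemma shows that the conquest of a colony is fast, when it happens.

\begin{lemma}\label{lem:sweep}
Start with one infected vertex in $C_v$ and apply only the arrows inside $C_v$. With probability at least $\frac12(1-r)r^{k}$, the colony becomes full within time $16R$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:inner}, the successive values of $j_v$ form a random walk that moves up with probability $\frac r{1+r}$ and is absorbed at $0$ and $k$. Let $p_j$ be the probability that it reaches $k$ from $j$. The event $\mathcal F$ that the colony becomes full has probability
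\[
p_1=\frac{r^{-1}-1}{r^{-k}-1}\geq(1-r)r^k.
\]
For $0<j<k$, let $Z_j$ be the number of visits of the walk to $j$. The walk visits $j$ with probability $p_1/p_j$. Once it is there, its expected number of visits to $j$ is at most that of the same walk on $\mathbb Z$, namely $\frac{1+r}{1-r}$. The Markov property at each visit now gives
\[
\mathbb E[Z_j\mathbf 1_{\mathcal F}]=p_j\,\mathbb E[Z_j]\leq p_1\frac{1+r}{1-r}.
\]
Given the sequence of states, each visit to $j$ has expected duration at most $\frac4{(1+r)\mu_j}$. Hence, by~\eqref{eq:harm}, the expected absorption time conditioned on $\mathcal F$ is at most $\frac4{1-r}\sum_j\frac1{\mu_j}\leq8R$. The lemma follows by Markov's inequality.\qed
\end{proof}

For a function $w$ on $\{0,\ldots,k\}$ and for $0<j<k$, define
\[
\mathcal Dw(j)=r\,w(j+1)+w(j-1)-(1+r)w(j).
\]
The functions $1$ and $r^{-j}$ satisfy $\mathcal Dw=0$. For the upper bound we need perturbations of them that have strictly negative drift.

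\begin{lemma}\label{lem:w}
There are functions $w_v^0,w_v^1$ on $\{0,\ldots,k\}$ such that
\begin{enumerate}
\item[(i)] $w^0_v(0)=1$, $w_v^0(k)=0$, and $1\leq w_v^0(j)\leq1+\varepsilon\leq2$ for $0\leq j<k$;
\item[(ii)] $w_v^1(j)=r^{-j}w_v^0(k-j)$ for $0\leq j\leq k$;
\item[(iii)] $\mathcal Dw(j)\leq-\dfrac{w(j)}{2\mu_j\sqrt d}$ for $w\in\{w_v^0,w_v^1\}$ and $0<j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\xi_j=\frac1{\sqrt d}\sum_{i=j}^{k-1}\frac{r^{i-j}}{\mu_i}\quad(1\leq j\leq k),\qquad\psi(j)=1+\sum_{i=1}^j\xi_i\quad(0\leq j\leq k).
\]
By~\eqref{eq:harm} we have $\sum_j\xi_j\leq\frac1{(1-r)\sqrt d}\sum_i\frac1{\mu_i}\leq\varepsilon$, and $\varepsilon\leq1$ by~\eqref{eq:c2}. Thus $1\leq\psi\leq1+\varepsilon\leq2$, and for $0<j<k$,
\[
\mathcal D\psi(j)=r\xi_{j+1}-\xi_j=-\frac1{\mu_j\sqrt d}\leq-\frac{\psi(j)}{2\mu_j\sqrt d}.
\]
Let $w_v^0$ agree with $\psi$, except that $w_v^0(k)=0$. This change only decreases $\mathcal D\psi(k-1)$, so $w_v^0$ satisfies (i) and (iii). Define $w_v^1$ by (ii). Substitution gives $\mathcal Dw_v^1(j)=r^{-j}\,\mathcal Dw_v^0(k-j)$. Since $\mu_{k-j}=\mu_j$, the function $w_v^1$ also satisfies (iii).\qed
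\end{proof}

\subsection{The lower bound}\label{sec:lower}

We divide time into \emph{slots} of length $d/\lambda$, numbered $0,1,2,\ldots$. \emph{Phase} $p$ consists of the $\lambda$ slots $p\lambda,\ldots,(p+1)\lambda-1$. By~\eqref{eq:c1}, half a slot has length at least $16R$.

For adjacent nodes $u,v$ and a slot $s$, the \emph{attack} $(u,v,s)$ is the following auxiliary process on $C_v$. It starts at the beginning of slot $s$ with no infected vertex. It obeys the arrows inside $C_v$, it lets every copying arrow from $C_u$ to $C_v$ infect its head, and it ignores all other arrows. The attack \emph{succeeds} if $C_v$ is full in this process at the end of the slot. Put
\[
\beta=\frac{r(1-r)}8,\qquad q_v=2\beta\,\frac{\theta_v}\lambda\,r^{k_v}.
\]

\begin{lemma}\label{lem:attack}
The attack $(u,v,s)$ succeeds with probability at least $q_v$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:rate}, the first half of the slot contains a copying arrow from $C_u$ to $C_v$ with probability $1-e^{-r\theta_v/\lambda}\geq\frac{r\theta_v}{2\lambda}$. Apply Lemma~\ref{lem:sweep} from the time of the first such arrow. By monotonicity, later arrows from $C_u$ can only help, and a full colony stays full during the attack. The success probability is therefore at least $\frac{r\theta_v}{2\lambda}\cdot\frac12(1-r)r^{k_v}=q_v$.\qed
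\end{proof}

We give every attack its own independent coin, and we let $\mathcal A(u,v,s)$ be the event that the attack succeeds and its coin shows heads. By Lemma~\ref{lem:attack} we can bias the coin so that $\mathcal A(u,v,s)$ has probability \emph{exactly} $q_v$.

Fix a maximum independent set $I$ of $\Gamma$. The following nodes are called \emph{free}. Each of them is assigned a \emph{parent} $\pi(v)$ and a phase.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
free node $v$ & parent $\pi(v)$ & phase\\
\hline
tree node of depth $p\geq1$ & its parent in the tree & $p$\\
$a_i$ with $i\in I$ & $\ell_i$ & $h+1$\\
$b_i'$ with $i\in I$ & $b_i$ & $h+3$\\
$a_j$ with $j\notin I$ & $\ell_j$ & $h+4$\\
\hline
\end{tabular}
\end{center}
The remaining nodes other than $o$ are called \emph{forced}. These are all the nodes $b_i$ and the nodes $b_j'$ with $j\notin I$, so there are $2m-\alpha(\Gamma)$ of them. Every $j\notin I$ has a neighbor in $I$. Hence every forced node is adjacent to some $a_i$ with $i\in I$.

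\begin{definition}[timetables]\label{def:time}
A \emph{timetable} $t$ assigns a slot $t_v$ to every node $v$, as follows. The root has $t_o=0$. A free node has an arbitrary slot of its phase. For a forced node $v$, the parent $\pi(v)$ is its cold neighbor with the earliest slot (ties are broken by index), and $t_v=t_{\pi(v)}+1$.
\end{definition}

A timetable is determined by the slots of the free nodes, and there are $\lambda$ choices for each of these. The slot of a forced node lies in phase $h+1$ or $h+2$. Consequently $t_{\pi(v)}<t_v$ for every $v\neq o$.

\begin{lemma}\label{lem:wait}
If $t$ is a timetable and $u,v$ are adjacent nodes with $t_v\leq t_u$, then $(t_u-t_v+1)\theta_v\leq6\lambda$.
\end{lemma}

\begin{proof}
The endpoints of a tree edge lie in consecutive phases, and the endpoints of any other edge lie in the phases $h-1,\ldots,h+4$. This proves the claim if $v$ is hot. Let $v=a_j$. The leaf $\ell_j$ has an earlier slot than $v$. If $v$ has a free neighbor $b_i'$, then $i\in I$ is adjacent to $j$, so $j\notin I$ and $b_i'$ also has an earlier slot than $v$. Therefore $u$ is forced, and $t_u\leq t_v+1$ by Definition~\ref{def:time}.\qed
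\end{proof}

Let the process start from a single infected vertex $x\in C_o$. For a timetable $t$, let $\mathcal E_t$ be the event that all the following conditions hold.
\begin{enumerate}
\item[(a)] The arrows inside $C_o$ alone, applied to $\{x\}$, make $C_o$ full by the end of slot $0$.
\item[(b)] For every node $v\neq o$, the event $\mathcal A(\pi(v),v,t_v)$ occurs.
\item[(c)] For every free node $v$ and every slot $s\neq t_v$ of its phase, $\mathcal A(\pi(v),v,s)$ does not occur.
\item[(d)] For every ordered pair $(u,v)$ of adjacent nodes with $t_v\leq t_u$, there is no arrow from $C_u$ to $C_v$ in the slots $t_v,\ldots,t_u$.
\end{enumerate}

\begin{lemma}\label{lem:events}
The events $\mathcal E_t$ are pairwise disjoint, and each of them implies fixation.
\end{lemma}

\begin{proof}
Two different timetables differ at a free node, and the parent of a free node does not depend on the timetable. Thus (b) for one of them contradicts (c) for the other.

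Suppose that $\mathcal E_t$ occurs. We show by induction on $s$ that all nodes $v$ with $t_v\leq s$ are full at the end of slot $s$. Let $W=\{u:t_u<s\}$. By induction, all nodes of $W$ are full when slot $s$ begins. By (d), every arrow in slot $s$ that enters a colony $C_v$ with $t_v\leq s$ from outside comes from a colony of $W$. In particular, the nodes of $W$ stay full throughout the slot. Now let $t_v=s$. All arrows that enter $C_v$ from outside during the slot have an infected tail, so they can only add infected vertices. If $v=o$, then $v$ becomes full by (a). Otherwise $\pi(v)\in W$, and by monotonicity the infected subset of $C_v$ contains that of the attack $(\pi(v),v,s)$ throughout the slot. Hence $v$ is full at the end of the slot by (b).\qed
\end{proof}

\begin{theorem}\label{thm:lower}
The colony graph $G=G(\Gamma,\lambda,d)$ satisfies
\[
f_r(G)\geq\frac{\bigl(\beta^5e^{-480}\bigr)^m}{5m}\;\lambda^{\alpha(\Gamma)-m-1}\,r^n.
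\]
\end{theorem}

\begin{proof}
Fix $x\in C_o$ and a timetable $t$. The event $\mathcal A(\pi(v),v,s)$ depends only on its coin and on the arrows in slot $s$ that lie inside $C_v$ or lead from $C_{\pi(v)}$ to $C_v$. Since $t_{\pi(v)}<t_v$, none of these arrows appears in (d). Thus the individual conditions in (a)--(d) depend on disjoint sets of arrows and coins, and they are mutually independent.

By Lemma~\ref{lem:sweep}, (a) has probability at least $\beta r^{k_o}$. A forced node $v$ contributes the factor $q_v\geq\beta r^{k_v}/\lambda$. A free node $v$ contributes
\[
q_v(1-q_v)^{\lambda-1}\geq\frac{q_v}2=\frac{\beta\theta_vr^{k_v}}\lambda,
\]
because $\lambda q_v\leq\lambda r^d\leq\frac12$ by~\eqref{eq:c2}. There are at most $40m$ pairs in (d). For each of them, the expected number of forbidden arrows is $(t_u-t_v+1)\cdot2\theta_v/\lambda\leq12$, by Observation~\ref{obs:rate} and Lemma~\ref{lem:wait}. So (d) has probability at least $e^{-480m}$.

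We now sum over all timetables, using Lemma~\ref{lem:events}. This cancels the denominator $\lambda$ of every free node. All $m$ cold nodes are free, and there are $2m-\alpha(\Gamma)$ forced nodes. Therefore
\[
f_r(x)\geq\beta^{5m}e^{-480m}\,\lambda^{m-(2m-\alpha(\Gamma))}\,r^n.
\]
Finally, by~\eqref{eq:n}, the initial mutant lies in $C_o$ with probability $\frac{d+1}n\geq\frac1{5\lambda m}$.\qed
\end{proof}

\subsection{The upper bound}\label{sec:upper}

The upper bound must account for every way of reaching fixation. Colonies may be lost and regained, and mutants may pass through a colony without conquering it. We first define a function $F$ on \emph{all} sets of nodes, which measures the prospects of the mutants when exactly these nodes are full. Then we extend $F$ to all states by means of Lemma~\ref{lem:w}, and we show that the extension satisfies the hypothesis of Observation~\ref{obs:stop}.

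Let $W\subseteq U$. An index $i\in\{1,\ldots,m\}$ is \emph{blocked} if $a_j\in W$ for some neighbor $j$ of $i$ in $\Gamma$. Let $J_0(W)$ and $J_1(W)$ be the sets of unblocked indices $i$ for which $|W\cap\{b_i,b_i'\}|$ equals $0$ and $1$, respectively. Define
\begin{align*}
\alpha^*(W)&=\alpha\bigl(\Gamma[J_0(W)]\bigr)+|J_1(W)|,\\
g(W)&=\alpha^*(W)+\bigl|\{a_1,\ldots,a_m\}\setminus W\bigr|-\bigl|\{b_1,b_1',\ldots,b_m,b_m'\}\setminus W\bigr|,\\
F(W)&=B^{-|W|}\lambda^{g(W)}.
\end{align*}
In particular,
\begin{equation}\label{eq:ends}
F(\emptyset)=\lambda^{\alpha(\Gamma)-m},\qquad F(U)=B^{-(5m-1)}.
\end{equation}

\begin{lemma}\label{lem:F}
Let $W\subseteq U$ and $v\in U\setminus W$. Then $\Lambda^{-1}\leq F(W+v)/F(W)\leq\Lambda$. If $v$ has a neighbor in $W$, and $\theta^*$ is the maximum of $\theta_u$ over the neighbors $u\in W$ of $v$, then
\begin{equation}\label{eq:F}
\theta_v\,\frac{F(W+v)}{F(W)}\leq\frac{\theta^*}B.
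\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=g(W+v)-g(W)$, so that $F(W+v)/F(W)=\lambda^\delta/B$. It suffices to show that $|\delta|\leq4$, and that $\theta_v\lambda^\delta\leq\theta^*$ whenever $v$ has a neighbor in $W$.

\medskip
\textbf{Case 1:} $v$ is a tree node. Then $\delta=0$ and $\theta_v=1$.

\medskip
\textbf{Case 2:} $v=a_j$. At most three indices become blocked, and each of them lowers $\alpha^*$ by $0$ or $1$. Thus $-4\leq\delta\leq-1$ and $\theta_v\lambda^\delta\leq1$.

\medskip
\textbf{Case 3:} $v\in\{b_i,b_i'\}$. Here $\theta_v=1$ and $\delta=1+\alpha^*(W+v)-\alpha^*(W)$. If $i$ is blocked, then $\delta=1$ and $\theta^*=\lambda$. If $i\in J_1(W)$, then $i$ leaves $J_1$ and $\delta=0$. It remains to consider $i\in J_0(W)$. Then $i$ moves from $J_0$ to $J_1$, so $\delta\in\{1,2\}$. Suppose in addition that $v$ has a neighbor in $W$. Since $i\in J_0(W)$, this is possible only if $v=b_i$ and $a_i\in W$. In that case $\theta^*=\lambda$, and all neighbors of $i$ in $\Gamma$ are blocked. Hence $i$ is isolated in $\Gamma[J_0(W)]$, its removal lowers the independence number by one, and $\delta=1$.\qed
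\end{proof}

For a state $S$ of the process on $G$, define
\begin{equation}\label{eq:Psi}
\Psi_W(S)=F(W)\prod_{v\in W}w_v^1(j_v)\prod_{v\in U\setminus W}w_v^0(j_v),\qquad\Psi(S)=\sum_{W\subseteq U}\Psi_W(S).
\end{equation}
Let $\mathcal W(S)$ be the family of the sets $W$ that contain every full node and no empty node. By Lemma~\ref{lem:w}, the term $\Psi_W(S)$ is positive if $W\in\mathcal W(S)$, and it is zero otherwise. In particular,
\begin{equation}\label{eq:Psiends}
\Psi(\emptyset)=F(\emptyset),\qquad\Psi(V)=F(U)\,r^{-n}.
\end{equation}

\begin{lemma}\label{lem:move}
Let $S'$ be obtained from $S$ by changing the type of one vertex of $C_v$. Then $\Psi(S')\leq\frac{4\Lambda}r\Psi(S)$. Moreover, if $v$ is empty in $S$, then
\begin{equation}\label{eq:up}
\Psi(S')-\Psi(S)\leq\sum_{W\in\mathcal W(S)}\Psi_W(S)\left(\varepsilon+\frac2r\cdot\frac{F(W+v)}{F(W)}\right),
\end{equation}
and if $v$ is full in $S$, then
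\begin{equation}\label{eq:down}
\Psi(S')-\Psi(S)\leq-\bigl(1-r-\varepsilon-2\Lambda r^d\bigr)\Psi(S).
\end{equation}
\end{lemma}

\begin{proof}
Only the factor of $v$ changes in each product in~\eqref{eq:Psi}. If $v$ is mixed in $S$, then this factor is positive, and by Lemma~\ref{lem:w} it is multiplied by at most $2/r$.

Let $v$ be empty in $S$. The nonzero terms of $\Psi(S')$ are indexed by the sets $W$ and $W+v$, where $W\in\mathcal W(S)$. For such $W$,
\[
\frac{\Psi_W(S')+\Psi_{W+v}(S')}{\Psi_W(S)}=w_v^0(1)+w_v^1(1)\frac{F(W+v)}{F(W)}\leq1+\varepsilon+\frac2r\cdot\frac{F(W+v)}{F(W)},
\]
which gives~\eqref{eq:up}.

Let $v$ be full in $S$, and write $k=k_v$. The nonzero terms of $\Psi(S')$ are now indexed by the sets $W$ and $W-v$, where $W\in\mathcal W(S)$. Since $w_v^1(k)=r^{-k}$, Lemmas~\ref{lem:w} and~\ref{lem:F} yield
\[
\frac{\Psi_W(S')+\Psi_{W-v}(S')}{\Psi_W(S)}=r\,w_v^0(1)+r^kw_v^0(k-1)\frac{F(W-v)}{F(W)}\leq r+\varepsilon+2\Lambda r^d,
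\]
which gives~\eqref{eq:down}. In all three cases, $\Psi(S')/\Psi(S)\leq2+2\Lambda/r\leq4\Lambda/r$.\qed
\end{proof}

The next lemma is the core of the upper bound. Near a mixed colony, the slow arrows between colonies are outweighed by the negative drift inside that colony. Everywhere else they are controlled by~\eqref{eq:F}.

\begin{lemma}\label{lem:super}
$\mathcal L\Psi(S)\leq0$ for every state $S$.
\end{lemma}

\begin{proof}
Let $M$ be the number of mixed nodes in $S$. Call an edge $uv$ of $H$ \emph{calm} if $u$ is full, $v$ is empty, and $v$ has no mixed neighbor. We split the sum~\eqref{eq:gen} into three parts.

\medskip
\textbf{Part 1: edges inside colonies.} Only mixed colonies contribute. Let $v$ be mixed, and let $w\in\{w_v^0,w_v^1\}$ be the function of $v$ in $\Psi_W$. By Observation~\ref{obs:inner} and Lemma~\ref{lem:w}(iii), the edges inside $C_v$ contribute
\[
\sigma_v\frac{\mathcal Dw(j_v)}{w(j_v)}\Psi_W(S)\leq-\frac{\Psi_W(S)}{8\sqrt d}
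\]
to $\mathcal L\Psi_W(S)$. Summing over $v$ and $W$, this part is at most $-M\Psi(S)/(8\sqrt d)$.

\medskip
\textbf{Part 2: edges between $C_u$ and $C_v$, where $uv$ is not calm.} There is no contribution if $u,v$ are both full or both empty. In every other case one of $u,v$ has a mixed neighbor in $H$. Since $H$ has maximum degree at most $8$, at most $64M$ edges of $H$ contribute. For each of them, the arrows in both directions have total rate at most $4\lambda/d$. By Lemma~\ref{lem:move} and~\eqref{eq:c3}, this part is at most
\[
64M\cdot\frac{4\lambda}d\cdot\frac{4\Lambda}r\,\Psi(S)\leq\frac{M\Psi(S)}{8\sqrt d}.
\]
Thus the sum of Parts 1 and 2 is not positive.

\medskip
\textbf{Part 3: edges between $C_u$ and $C_v$, where $uv$ is calm.} Let $u$ be the full and $v$ the empty endpoint. By Observation~\ref{obs:rate}, these edges infect a vertex of $C_v$ at rate $2r\theta_v/d$, and they disinfect a vertex of $C_u$ at rate $2\theta_u/d$. By~\eqref{eq:up} and~\eqref{eq:down}, they contribute at most
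\[
\frac2d\sum_{W\in\mathcal W(S)}\Psi_W(S)\left[r\theta_v\varepsilon+2\theta_v\frac{F(W+v)}{F(W)}-\theta_u\bigl(1-r-\varepsilon-2\Lambda r^d\bigr)\right].
\]
Since $r\theta_v\varepsilon\leq\lambda\varepsilon\theta_u$, it follows from~\eqref{eq:c2} that the bracket is at most
\begin{equation}\label{eq:bracket}
2\theta_v\frac{F(W+v)}{F(W)}-\frac{1-r}2\,\theta_u.
\end{equation}
Now fix a set $W\in\mathcal W(S)$ and an empty node $v$ that lies on a calm edge. As $v$ has no mixed neighbor, its neighbors in $W$ are exactly its full neighbors. These are precisely the nodes $u$ for which $uv$ is calm, and there are between one and eight of them. Let $\theta^*$ be the largest of their values $\theta_u$. By~\eqref{eq:F}, the sum of~\eqref{eq:bracket} over these nodes $u$ is at most
\[
\frac{16\,\theta^*}B-\frac{1-r}2\,\theta^*=0.
\]
Every calm edge has exactly one empty endpoint. Summing over $v$ and $W$, we conclude that Part 3 is not positive.\qed
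\end{proof}

\begin{theorem}\label{thm:upper}
The colony graph $G=G(\Gamma,\lambda,d)$ satisfies
\[
f_r(G)\leq\frac4r\,B^{5m}\,\lambda^{\alpha(\Gamma)-m+4}\,r^n.
\]
\end{theorem}

\begin{proof}
Let $x\in V$. By Observation~\ref{obs:stop}, Lemmas~\ref{lem:move} and~\ref{lem:super}, and~\eqref{eq:Psiends},
\[
f_r(x)\leq\frac{\Psi(\{x\})}{\Psi(V)}\leq\frac{4\Lambda}r\cdot\frac{F(\emptyset)}{F(U)}\,r^n.
\]
Substitute~\eqref{eq:ends} and $\Lambda=B\lambda^4$, and average over $x$.\qed
\end{proof}

The constants $\beta$ and $B$ depend only on $r$. Fix an integer $K\geq\max\{5e^{480}\beta^{-5},\,4B^5/r\}$. Since $5m\leq5^m$, Theorems~\ref{thm:lower} and~\ref{thm:upper} combine as follows.

\begin{corollary}\label{cor:both}
For every $r\in(0,1)$ there is an integer $K$, depending only on $r$, such that for all $\lambda\geq2$ and $d$ satisfying \eqref{eq:c1}--\eqref{eq:c3}, every colony graph $G=G(\Gamma,\lambda,d)$ satisfies
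\[
K^{-m}\lambda^{\alpha(\Gamma)-m-1}\,r^n\;\leq\;f_r(G)\;\leq\;K^m\lambda^{\alpha(\Gamma)-m+4}\,r^n.
\]
\end{corollary}

\section{Approximation bounds}\label{sec:approx}

The constant $K$ in Corollary~\ref{cor:both} does not depend on $\lambda$. Hence, for a large enough temperature ratio, the independence number dominates the error terms. This yields our main theorem (Section~\ref{sec:hard}), whose exponent has the optimal order for graphs of bounded degree (Section~\ref{sec:tight}).

\subsection{Non-existence of an FPRAS}\label{sec:hard}

\begin{theorem}\label{thm:main}
For every $r\in(0,1)$ there are integers $\lambda,d$ and a constant $c>0$ such that it is NP-hard to approximate $f_r(G)$ within a factor of $2^{cn}$, on connected undirected graphs $G$ with $n$ vertices in which every vertex has degree $d$ or $\lambda d$.
\end{theorem}

\begin{proof}
Take $\gamma$ from Theorem~\ref{thm:BK} and $K$ from Corollary~\ref{cor:both}. Choose first an integer $\lambda$ with $\lambda^{\gamma/2}\geq2K^2$, and then an integer $d$ that satisfies \eqref{eq:c1}--\eqref{eq:c3}. Put $c=1/(30\lambda d)$, and fix a rational number $\tilde r>0$ with $|\log_2(\tilde r/r)|<c/2$. All these constants depend only on $r$.

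Let $(\Gamma,\alpha_0)$ be an instance of the problem in Theorem~\ref{thm:BK}. We may assume that $m\geq\max\{2,10/\gamma\}$, since smaller instances can be solved directly. The graph $G=G(\Gamma,\lambda,d)$ can be constructed in polynomial time, it has the required degrees, and $cn\leq m/3$ by~\eqref{eq:n}. Let
\[
z=K^{-m}\lambda^{\alpha_0-m-1}\,r^n.
\]
If $\alpha(\Gamma)\geq\alpha_0$, then $f_r(G)\geq z$ by Corollary~\ref{cor:both}. If $\alpha(\Gamma)\leq\alpha_0-\gamma m$, then the same corollary gives
\[
f_r(G)\leq K^{2m}\lambda^{5-\gamma m}\,z\leq\bigl(K^2\lambda^{-\gamma/2}\bigr)^mz\leq2^{-m}z.
\]
Suppose that $\hat f$ approximates $f_r(G)$ within a factor of $2^{cn}$. Then $\hat f\geq2^{-m/3}z$ in the first case, and $\hat f\leq2^{-2m/3}z$ in the second.

Replacing $r$ by $\tilde r$ in the definition of $z$, we obtain a rational number $\tilde z$ that is computable in polynomial time and satisfies $2^{-m/6}<\tilde z/z<2^{m/6}$. Hence $\hat f>2^{-m/2}\tilde z$ in the first case and $\hat f<2^{-m/2}\tilde z$ in the second. So $\hat f$ distinguishes the two cases.\qed
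\end{proof}

An FPRAS for some $r<1$ would therefore imply $\mathrm{NP}\subseteq\mathrm{BPP}$, and thus $\mathrm{NP}=\mathrm{RP}$. For every fixed rational $r\geq1$, an FPRAS is given in~\cite{DGMRSS}. We obtain the following classification.

\begin{corollary}\label{cor:dich}
Assume that $\mathrm{NP}\neq\mathrm{RP}$, and let $r>0$ be rational. The fixation probability $f_r(G)$ of connected undirected graphs has an FPRAS if and only if $r\geq1$.
\end{corollary}

Exchanging the roles of the two types gives a statement about advantageous mutants.

\begin{corollary}\label{cor:ext}
For every $r>1$ there is a constant $c>0$ such that, given a connected undirected graph $G=(V,E)$ with $n$ vertices and a set $S\subsetneq V$, it is NP-hard (under Turing reductions) to approximate the extinction probability $1-f_r(S)$ within a factor of $2^{cn}$.
\end{corollary}

\begin{proof}
Only the ratio of the two fitness values matters, so $1-f_r(V-x)=f_{1/r}(x)$ for every $x\in V$. The average of approximations of these $n$ values approximates $f_{1/r}(G)$ within the same factor. Now apply Theorem~\ref{thm:main} to $1/r$.\qed
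\end{proof}

\subsection{Tightness for graphs of bounded degree}\label{sec:tight}

The last lemma compares the two temperatures on each edge, in the manner of~\cite{MS}; a similar one-step bound appears in~\cite{CIN}.

\begin{lemma}\label{lem:trivial}
If $G$ is connected and has $n$ vertices and maximum degree at most $\Delta$, then $f_r(G)\geq(1+\Delta/r)^{-n}$.
\end{lemma}

\begin{proof}
On every edge with exactly one infected endpoint, infection has rate at least $r/\Delta$ and disinfection has rate at most $1$. So in every non-absorbing state, the next change is an infection with probability at least $r/(r+\Delta)$. If the first $n-1$ changes are infections, then fixation is reached.\qed
\end{proof}

By Lemma~\ref{lem:trivial}, the number $(1+\Delta/r)^{-n/2}$ approximates $f_r(G)$ within a factor of $(1+\Delta/r)^{n/2}$. Thus, on the graphs of Theorem~\ref{thm:main}, only the constant $c$ can be improved. The lemma also shows that $\log_2(1/f_r(G))=O(n)$ on these graphs. A sufficiently small constant relative error in this logarithm is therefore an additive error of at most $cn$, and Theorem~\ref{thm:main} implies that even the exponential decay rate of the fixation probability is hard to approximate.

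\begin{corollary}\label{cor:log}
For every $r\in(0,1)$ there is a constant $c'>0$ such that it is NP-hard to approximate $\log(1/f_r(G))$ within a factor of $1+c'$ on connected undirected graphs.
\end{corollary}

\end{document}
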